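\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\title{\large \bf The diameter of Z-cubes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of Zhu's theorem that the $n$-dimensional Z-cube $H_n$ has diameter
$(1+o(1))n/\log_2 n$, including his explicit upper bound for every $n$.
Any two vertices are joined by following a fixed Gray code, inserting one extra step for each block of bits
that needs correction, and finishing greedily. The proof needs neither Hamiltonian connectedness nor
a recursion for the length of the route, and the resulting bound is slightly better than the original one.
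\end{abstract}

\section{Introduction}

When an interconnection network is modelled by a graph, the diameter measures the worst delay in passing a message.
The hypercube $Q_n$, a standard choice of network, has $2^n$ vertices, degree $n$ and diameter $n$.
It consists of two copies of $Q_{n-1}$ joined by a perfect matching, and other choices of the matchings
can lower the diameter at no cost in degree. Twisted cubes \cite{AP}, M\"obius cubes \cite{CL} and
crossed cubes \cite{Efe} reach about $n/2$, and spined cubes \cite{ZFJZ} reach about $n/3$.

In \cite{Zhu}, Zhu constructed the Z-cubes $H_n$ and proved an explicit upper bound on their diameter,
which is $(1+o(1))n/\log_2 n$. This is asymptotically best possible for an $n$-regular graph on $2^n$ vertices.
The same asymptotic value was later obtained for cubes built from random matchings \cite{DPPQWZ,BDGZ,ACDM},
but those results do not cover $H_n$.

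The proof in \cite{Zhu} first shows that $H_n$ is Hamiltonian connected for $n\ge 3$.
It then proves a stronger statement about ``robust walks'' by two inductions on the dimension,
treating separately the steps at which the width of the twist changes.
Finally, it estimates a correction term $\sigma_n$ to obtain the asymptotic formula.

In this paper, we prove the same results without these steps. We keep the central idea of \cite{Zhu}:
one edge corrects a whole block of bits if the vertex has the right suffix, so a route should pass through all suffixes.
There are two changes. First, we do not prescribe where the tour of the suffixes ends.
One fixed Gray code then serves all pairs of vertices, and the whole route can be written down at once.
Second, we count the blocks by giving each bit position a weight. This treats all widths alike, and the total weight
gives both the explicit bound and the asymptotic formula. Routes consisting of a tour with independent corrections
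along the way are familiar from lamplighter groups \cite{Parry} and hierarchical hypercubes \cite{MB}.
A greedy finish is also used in \cite{ACDM}.

Section 2 describes $H_n$ and its edges, and Section 3 bounds the diameter. These two sections use no outside results.
Section 4 contains some remarks that are not needed for the proof.

\section{The Z-cube $H_n$}

We number the bits of a binary string from the right, writing $x=x_{n-1}\cdots x_1x_0$.
Strings are added bitwise modulo $2$, and the sum is denoted by $\oplus$.
Let $\kappa(0)=\kappa(1)=0$ and
$$\kappa(j)=\max\{1,\lceil \log_2 j-2\log_2\log_2 j\rceil\}\qquad (j\ge 2).$$

\begin{obs}
\label{kappa}
For $j\ge 1$, we have $\kappa(j)-\kappa(j-1)\in\{0,1\}$ and $\kappa(j)^2(\kappa(j)+1)\le j$.
\end{obs}
\begin{proof}
The function $g(t)=t/(\log_2t)^2$ has $g(2)=2$, decreases on $[2,e^2]$ and increases afterwards.
So for $j\ge2$, the quantity $\max\{2,g(j)\}$ is nondecreasing, and it at most doubles from $j$ to $j+1$.
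Its binary logarithm, rounded up, is $\kappa(j)$. This gives the first assertion.

The second is clear if $r=\kappa(j)\le 1$. If $r\ge2$, then $j\ge4$ and $j>2^{r-1}(\log_2j)^2\ge 2^{r+1}$.
Hence $\log_2 j>r+1$, and $j>2^{r-1}(r+1)^2\ge r(r+1)^2$.
\end{proof}

\begin{definition}[Zhu \cite{Zhu}]
\label{def}
For a string $x$ of length $i$, obtain $\phi(x)$ from $x$ by adding its last $\kappa(i)$ bits to its first $\kappa(i)$ bits.
The only vertex of $H_0$ is the empty string. The graph $H_{i+1}$ consists of two copies of $H_i$,
with vertices prefixed by $0$ and by $1$ respectively, together with all edges $\{0x,1\phi(x)\}$.
\end{definition}

Since $2\kappa(i)\le i$, the map $\phi$ is an involution, so $1x$ is also adjacent to $0\phi(x)$.
Thus the edges of $H_n$ can be described directly. For $0\le i<n$, define the \emph{block}
$$B_i=\{i,\,i-1,\,\ldots,\,i-\kappa(i)\}.$$
The $n$ neighbors of a vertex are reached by the following $n$ moves.
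\begin{quote}
\emph{Move $i$}: add the string $1c$ to the bits in $B_i$, where $c$ consists of the last $\kappa(i)$ bits of the current vertex.
\end{quote}

Define sequences of moves by letting $T_0$ be empty and $T_{m+1}=(T_m,\,m,\,T_m)$.
For example, $T_3=(0,1,0,2,0,1,0)$. In the ordinary hypercube, $T_m$ generates the reflected Gray code.
The next lemma is standard (for (a), see \cite[Proposition 4]{BDGZ}).
It uses only that move $i$ flips bit $i$ and changes no higher bit.

\begin{lem}
\label{basic}
Let $0\le m\le n$.
\begin{itemize}
\item[\rm (a)] Two vertices of $H_n$ that differ only in the last $m$ bits are at distance at most $m$.
\item[\rm (b)] From any vertex, the $2^m-1$ moves of $T_m$ give a walk on which the last $m$ bits take all $2^m$ values
and the other bits stay fixed.
\end{itemize}
\end{lem}
\begin{proof}
(a) Repeatedly make move $i$, where $i$ is the highest position at which the current vertex differs from the target.
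This position decreases at every step.

(b) Use induction on $m$. In $T_{m+1}$, each copy of $T_m$ takes the last $m$ bits through all their values,
and bit $m$ is flipped between the two copies.
\end{proof}

\section{The diameter of $H_n$}

Fix $n\ge1$ and put $k=\kappa(n)$. Give position $p$ the \emph{weight} $w_p=1/(\kappa(p)+1)$, and let
$$L_n=\sum_{p=0}^{n-1}w_p.$$
As $\kappa$ is nondecreasing, each of the $\kappa(i)+1$ positions in $B_i$ has weight at least $w_i$.
So every block has weight at least $1$, and a family of disjoint blocks has at most $L_n$ members.

\begin{theorem}
\label{main}
The diameter of $H_n$ is at most $L_n+2^k+2k-1$.
\end{theorem}
\begin{proof}
Let $x$ and $y$ be vertices. Scan the positions $i\ge 2k$ from left to right, and select $B_i$ whenever $x_i\ne y_i$
and $i$ lies in no block selected earlier. The selected blocks are disjoint, so there are at most $L_n$ of them.
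They cover all positions $p\ge2k$ with $x_p\ne y_p$, and they avoid the last $k$ positions because $i-\kappa(i)\ge k$.
On a selected block $B_i$, the string $x\oplus y$ reads $1c_i$, where $c_i$ has length $\kappa(i)\le k$.

Start at $x$ and follow $T_k$. For each selected $B_i$, insert move $i$ at the first time the current vertex ends in $c_i$.
Such a time exists by Lemma \ref{basic}(b). The inserted move adds $1c_i$ to the bits in $B_i$, making them agree with $y$.
It changes nothing else, so it disturbs neither the last $k$ bits nor the other selected blocks.

After at most $2^k-1+L_n$ moves, we have reached a vertex that differs from $y$ only in the last $2k$ bits.
By Lemma \ref{basic}(a), at most $2k$ further moves lead to $y$.
\end{proof}

The following two corollaries recover Theorem 3.1 and Corollary 3.3 of \cite{Zhu}; the first has an extra $-1$.
As in that paper, put
$$S(n)=\{1\le j\le n:\kappa(j)=\kappa(j-1)+1\},\qquad \sigma_n=\sum_{j\in S(n)}\frac{j}{\kappa(j)^2}.$$

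\begin{cor}
\label{explicit}
For every $n\ge1$, the diameter of $H_n$ is at most $\frac{n}{\kappa(n)+1}+\sigma_n+2^{\kappa(n)}+\kappa(n)-1$.
\end{cor}
\begin{proof}
Summation by parts gives $L_n=nw_n+\sum_{j=1}^n j(w_{j-1}-w_j)$.
By Observation \ref{kappa}, only the $k$ indices $j\in S(n)$ contribute to the sum, and such an index, with $r=\kappa(j)$, contributes
$$\frac{j}{r(r+1)}=\frac{j}{r^2}-\frac{j}{r^2(r+1)}\le\frac{j}{r^2}-1.$$
Hence $L_n\le n/(k+1)+\sigma_n-k$. Now apply Theorem \ref{main}.
\end{proof}

\begin{cor}
\label{asymptotic}
The diameter of $H_n$ is $(1+o(1))n/\log_2n$.
\end{cor}
\begin{proof}
The definition of $\kappa$ gives $2^k=O(n/(\log_2n)^2)$ and $\kappa(2^k)\sim k\sim\log_2n$.
Splitting the sum $L_n$ at $p=2^k$, we get
$$L_n\le 2^k+\frac{n}{\kappa(2^k)+1}=(1+o(1))\frac{n}{\log_2n},$$
and Theorem \ref{main} gives the upper bound. A move changes at most $k+1$ bits,
so the distance from $0\cdots0$ to $1\cdots1$ is at least $n/(k+1)$. This gives the lower bound.
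\end{proof}

\section{Some questions and discussions}

The term $L_n$ in Theorem \ref{main} cannot be avoided, because the diameter of $H_n$ is at least $L_n-k$.
To see this, partition all $n$ positions, from left to right, into consecutive blocks $B_{i_1},\ldots,B_{i_N}$.
Since $i-\kappa(i)$ is nondecreasing, no move changes two of the bits $i_1,\ldots,i_N$, so the diameter is at least $N$.
A block across which $\kappa$ rises from $s$ to $s+t$ has weight at most $(s+t+1)/(s+1)\le 1+t$.
Summing over the partition gives $L_n\le N+k$.

Up to an error of $O(\log n)$, Zhu's problem of finding the exact diameter therefore comes down to the cost of the tour.

\begin{question}
How does $(\operatorname{diam}(H_n)-L_n)/2^{\kappa(n)}$ behave as $n\to\infty$?
\end{question}

The last section of \cite{Zhu} introduces a second family $Z_{n,k}$, in which $k$ is a free parameter.
It is obtained by replacing $\kappa(i)$ with $\min\{k,\max\{0,i-k\}\}$ in Definition \ref{def}.
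The bound $n/(k+1)+2^k$ stated there for its diameter follows from the same kind of route.
Assume $1\le k\le n$. Now every block $B_i$ with $i\ge k$ avoids the last $k$ positions,
so we may continue the selection down to position $k$. All selected blocks except possibly the last have size $k+1$,
so there are at most $\lceil (n-k)/(k+1)\rceil\le n/(k+1)$ of them.
The moves $0,\ldots,k-1$ are those of $Q_k$, in which any two vertices of opposite parity are joined by a Hamiltonian path \cite{Havel}.
Adding one edge if necessary, we get a walk of length at most $2^k$ through all of $Q_k$ with any prescribed ends.
Using this walk in place of $T_k$ makes the greedy finish unnecessary, and the bound follows.

\end{document}
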